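\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fr{\mathfrak{r}}

\begin{document}
\title{Birch's theorem over function fields in several variables, with the optimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
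\maketitle

\begin{abstract}
We prove the Hardy--Littlewood asymptotic formula for the polynomial solutions of a system of $R$ forms of degree $d$ over $\F_q(t_1,\dots,t_r)$. The constant field is any fixed finite field of large characteristic, the forms may be singular, and their rank need only exceed $2Rd^r$. For $r\ge2$ we show that this threshold cannot be lowered. The case $r=R=1$ replaces the bound $2d(d-1)$ in a theorem of Hase-Liu by $2d$.

The proof counts the linear functionals whose exponential sums have a singular locus of given codimension $h$. A degeneration bounds the dimension of this set. The main step turns the dimension bound into a count over the fixed field, with a loss that is exponential in $h$ alone.
\end{abstract}
\tableofcontents

\section{Introduction}
A theorem of Birch \cite{Birch} counts the integer zeros of a non-singular form of degree $d$ in $n>(d-1)2^d$ variables, and Lee \cite{Lee} carried it over to $\F_q[t]$. In that setting the sums arising in the circle method are complete sums over $\F_q$, which are controlled by their singular loci. Building on the use of this fact by Pugin \cite{Pugin} and Sawin \cite{Sawin}, Hase-Liu \cite{HL} lowered the requirement to $n>2d(d-1)$, for characteristic greater than $d$ and large $q$. For the Fermat form he later reached $n>2d$ \cite{HL2}.

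These results concern polynomials in one variable. For $r\ge2$ variables, Browning and Yamagishi \cite{BY} (when $r=2$) and Mishra \cite{Mishra} used the circle method to show that the degree $e$ morphisms from $\P^r$ to a smooth hypersurface form an irreducible space. Mishra's hypothesis is $n>2^d(d-1)\binom{de+r-1}{r-1}$, so it does not allow $e\to\infty$. He also reports forthcoming work of Hase-Liu on the same geometric question. We are not aware of an earlier analogue of Birch's asymptotic formula for $r\ge2$, with $q$ and the forms fixed. In this paper we prove one for every $r$.

To state it, let $p$ be the characteristic of $\F_q$, let $k=\overline{\F}_q$, and assume throughout that $p>d\ge2$. Let $P_i$ be the space of forms of degree $i$ in $P=\F_q[t_0,\dots,t_r]$, where $r\ge1$. Equivalently, $P_i$ consists of the polynomials of degree at most $i$ in $r$ variables. Let $F=(F_1,\dots,F_R)$ be forms of degree $d$ in $x_1,\dots,x_n$ with coefficients in $P_c$. Put $D=de+c$, and for $f\in P_D^R$ set
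\[N_e(F,f)=\#\{\vec g\in P_e^n\colon F(\vec g)=f\}.\]
For a closed point $v$ of $\P^r$ with local ring $(\O_v,\fm_v)$, we map $P$ to $\O_v$ by dehomogenizing at the first coordinate that does not vanish at $v$. The local density is
\[\ell_v(F,f)=\lim_{m\to\infty}|\O_v/\fm_v^m|^{R-n}\,\#\{\vec x\in(\O_v/\fm_v^m)^n\colon F(\vec x)=f\},\]
and the expected formula, as $e\to\infty$, is
\begin{equation}\label{eq:main}
N_e(F,f)=q^{n\dim P_e-R\dim P_D}\Bigg(\prod_{v\in|\P^r|}\ell_v(F,f)+O_{F,q}(q^{-\eta e})\Bigg).
\end{equation}
The \emph{rank} $\rk Q$ of a form $Q$ over $k$ is the codimension of the affine cone $\Sing Q$ on which its partial derivatives vanish. Let $\rho(F)$ be the largest integer such that, for all but finitely many $b\in\P^r(k)$, every non-trivial linear combination of $F_1(b,\vec x),\dots,F_R(b,\vec x)$ has rank at least $\rho(F)$.

\begin{thm}\label{thm:main}
There are $p_0,q_0,\eta>0$, depending only on $n,R,d,r$, with the following property. Suppose that either
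\begin{enumerate}
\item $\rho(F)>2Rd^r$ and $p\ge p_0$, or
\item $\rho(F)>2R(2d+2)^r$, $p>d$, and $q\ge q_0$.
\end{enumerate}
Then the limits $\ell_v(F,f)$ exist, their product converges absolutely, and \eqref{eq:main} holds uniformly in $f$.
\end{thm}

For $r=1$, the number $\rho(F)$ is determined by the generic fiber. It equals $n$ for one smooth form, so the formula of \cite[Theorem 1]{HL} holds for $n>2d$ in case (i) and for $n>4d+4$ in case (ii). For any $r$, a smooth form with constant coefficients has $\rho(F)=n$. In particular, (i) gives the asymptotic in Waring's problem for polynomials in $r$ variables with $n>2d^r$ summands. If a single form $F$ defines a smooth hypersurface in $\P^r\times\P^{n-1}$, then $\rho(F)\ge n-r$, since $r$ further equations cut the singular cone of a fiber down to the origin. For $r\ge2$, a hypothesis on the generic fiber alone would not suffice. Indeed, replacing $F$ by $t_0F$ preserves $N_e(F,0)$ but shifts the exponent in \eqref{eq:main} by an unbounded amount.

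By Hensel's lemma, the product is positive whenever $F(\vec x)=f$ has a non-singular solution modulo every $\fm_v$. It runs over closed points rather than divisors, as in Poonen's sieve \cite{Poonen}.

We do not obtain the threshold $2Rd^r$ for every $p>d$, and we do not treat small constant fields. Unlike the conditions on $q$ in \cite{HL,HL2}, our $p_0$ and $q_0$ are not made explicit.

The proof follows the strategy of \cite{HL2}, credited there also to Sawin, of grouping the functionals $\alpha$ by the rank $h$ of the form $\alpha(F(\vec g))$. Each one contributes about $q^{-h/2}$, so we need there to be substantially fewer than $q^{h/2}$ of them. Section \ref{sec:dim} shows that they form a set of dimension roughly at most $Rd^rh/\rho(F)$. The argument is a weighted degeneration inspired by the one in \cite{HL}, applied to a whole family of functionals.

The main difficulty is to pass from dimension to a count over $\F_q$. A direct use of B\'ezout's theorem loses a factor exponential in $e^r$, whereas the minor arcs begin at rank of order $e$. For $r\ge2$ this loss is fatal. In Section \ref{sec:count} we split off the part of $\alpha$ that is supported at isolated points of small length. We then show that the rest is annihilated by a bounded power of an ideal of very small codimension. Such an ideal can be fixed at a negligible cost, after which B\'ezout's theorem is needed in only $O(h)$ variables.

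We end the introduction by showing that the threshold in (i) is sharp for $r\ge2$. For $r=R=1$ and $d\ge3$, sharpness is shown in \cite[Proposition 2]{HL2}.

\begin{lem}
Let $r\ge2$. For every $R$, $d$, and $q$, there is a system $F$ with $\rho(F)=2Rd^r$ for which $q^{R\dim P_D-n\dim P_e}N_e(F,0)\to\infty$.
\end{lem}
\begin{proof}
Put $m=Rd^r$, choose $c>(d-1)(r+1)/2$, and let
\[F_i=\sum_{j=1}^m y_j\sum_{a=0}^r t_a^c\,(x_{ija}^{d-1}+z_{ija}^{d-1}).\]
A non-trivial combination of the $F_i(b,\cdot)$ is a sum of $m$ products, so its rank is at most $2m$. Up to a scalar, it restricts to a sum of $m$ copies of the rank two form $y(x^{d-1}+z^{d-1})$, so its rank is exactly $2m$. Setting every $y_j=0$ gives $N_e(F,0)\ge q^{(n-m)\dim P_e}$. Finally,
\[\dim P_D-d^r\dim P_e=\Big(c-\frac{(d-1)(r+1)}2\Big)\frac{(de)^{r-1}}{(r-1)!}+O(e^{r-2})\to\infty.\qedhere\]
\end{proof}

\section{Major/minor arcs and Birch rank}
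Fix a non-trivial additive character $\psi$ of $\F_q$. For a functional $\alpha$ on $P_D^R$, define the normalized sum
\[S(\alpha)=q^{-n\dim P_e}\sum_{\vec g\in P_e^n}\psi(\alpha(F(\vec g))).\]
Orthogonality gives
\begin{equation}\label{eq:orth}
q^{R\dim P_D-n\dim P_e}N_e(F,f)=\sum_\alpha\psi(-\alpha(f))S(\alpha).
\end{equation}

\begin{defn}
A \emph{system} is a homogeneous polynomial map $\Phi\colon V\to E$ of degree $d$ between finite-dimensional spaces over an algebraically closed field. For $\alpha\in E^\vee$, put $\rk\alpha=\rk(\alpha\circ\Phi)$, and let
\[T_h(\Phi)=\{\alpha\in E^\vee\colon\rk\alpha\le h\}.\]
Let $\kappa(\Phi)$ be the least $\kappa\ge0$ such that $\dim T_h(\Phi)\le\kappa h$ for all $h\ge0$, or $\infty$ if there is none.
\end{defn}

We use three elementary properties of rank without further comment. Composing with a linear map does not increase the rank, and preserves it if the map is surjective. The rank of a sum of forms in disjoint variables is the sum of their ranks. Having rank at most $h$ is a closed condition, so that $T_h(\Phi)$ is a closed cone.

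The definition applies to $F\colon P_e^n\to P_D^R$ after extending scalars to $k$. The \emph{major arcs} are the $\alpha$ with $\rk\alpha\le\delta e$, where $\delta=1/(8(r+1)^4)$. The remaining $\alpha$ are the \emph{minor arcs}. On both we use the following estimate, which is derived in \cite[Theorem 7]{HL} from work of Katz \cite{Katz} and of Wan and Zhang.

\begin{thm}\label{thm:katz}
Let $Q$ be a form of degree $d$ in $N$ variables over $\F_q$, where $p\nmid d$ and $q>(d-1)^2$. Then
\[\Bigg|q^{-N}\sum_{\vec x\in\F_q^N}\psi(Q(\vec x))\Bigg|\le\frac1{1-(d-1)/\sqrt q}\left(\frac{d-1}{\sqrt q}\right)^{\rk Q}.\]
\end{thm}

\section{Preliminary lemmas on ideals}
In geometric arguments we write $P$ also for $P\otimes k$. For a homogeneous ideal $J$, let $H_J(i)=\dim P_i/J_i$. The integral closure $\overline J$ consists of the $u\in P$ such that $\ord u(\gamma)\ge\ord J(\gamma)$ for every arc $\gamma\in k[\![\tau]\!]^{r+1}$. The Brian\c con--Skoda theorem, which holds in every characteristic \cite{LS}, gives
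\begin{equation}\label{eq:BS}
(\overline J)^{r+1}\subset J.
\end{equation}

\begin{lem}\label{lem:power}
Let $U\subset P_a$ have codimension $m$, and let $J$ be generated by the $K$th powers of the elements of $U$. If $i\ge2K\max(a,r(r+1))$, then $H_J(i)\le(r+1)(i/a+1)^rm$.
\end{lem}
\begin{proof}
Fix a monomial order. Given a monomial $t^w$ of degree $i$, choose $b_0$ with $w_{b_0}\ge i/(r+1)$. Define a monomial $t^u$ of degree $a$ by $u_b=\lfloor aw_b/i\rfloor$ for $b\ne b_0$. Then $u_{b_0}\le aw_{b_0}/i+r$, so $t^{Ku}$ divides $t^w$. If $t^w$ is not a leading monomial of $J$, then $t^u$ must be one of the $m$ monomials that are not leading monomials of $U$. Each $u$ arises from at most $(r+1)(i/a+1)^r$ choices of $w$.
\end{proof}

The next lemma separates isolated points from the rest of a scheme in low degree.

\begin{lem}\label{lem:isolated}
Let $J$ be generated by forms of degree $M$. Let $\Gamma$ be a set of isolated points of $V(J)\subset\P^r$, with the scheme structure given by $J$, and let $I_\Gamma$ be its saturated ideal. Then $P_i\to\O_\Gamma$ is surjective for $i\ge rM$. Moreover, some $\theta\in P_{(2r+1)M}$ is invertible on $\Gamma$ and satisfies $\theta I_\Gamma\subset J$.
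\end{lem}
\begin{proof}
Choose coordinates over $k$ so that $t_0$ vanishes nowhere on $\Gamma$, and set $t_0=1$. For general $u_1,\dots,u_r\in J_M$, the points of $\Gamma$ remain isolated in $V(u_1,\dots,u_r)$. Let $\mathcal A=\prod_{b\in\Gamma}\O_b/(u_1,\dots,u_r)$. Write
\[u_a(x)-u_a(y)=\sum_{j=1}^r u_{aj}(x,y)(x_j-y_j)\]
with $\deg u_{aj}<M$, and put $\mathcal B=\det(u_{aj})$. For $\lambda\in\mathcal A^\vee$, let $\mathcal B_\lambda(x)$ be the result of applying $\lambda$ to $\mathcal B$ in the variable $y$. Its degree is at most $r(M-1)$.

By the theorem of Scheja and Storch on finite complete intersections \cite[\S3]{SS}, the map $\mathcal A^\vee\to\mathcal A$, $\lambda\mapsto\mathcal B_\lambda$, is bijective. (This may be checked one point at a time, because the $x_j-y_j$ annihilate $\mathcal B$ in $\mathcal A\otimes\mathcal A$.) Hence $P_{rM}$ surjects onto $\mathcal A$, and so onto its quotient $\O_\Gamma$.

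Choose $\lambda$ with $\mathcal B_\lambda=1$ in $\mathcal A$, and let $\theta_0\in P_{rM}$ be the homogenization of $\mathcal B_\lambda$. For any polynomial $g$, Cramer's rule gives
\[(g(x)-g(y))\mathcal B=\sum_a(u_a(x)-u_a(y))g_a(x,y),\qquad\deg g_a\le\deg g+(r-1)M.\]
Applying $\lambda$ shows that $\theta_0g\in J$ for every form $g$ that vanishes in $\mathcal A$.

Now let $g\in I_\Gamma$. Its image lies in $J\mathcal A$, which is the image of $J_{(r+1)M}$. So $t_0^{(r+1)M}g$ is congruent modulo $J$ to a form that vanishes in $\mathcal A$, and we may take $\theta=t_0^{(r+1)M}\theta_0$.
\end{proof}

Away from isolated points, taking a $K$th root of an ideal divides its codimension by about $K$. We prove this by counting the values of a valuation, as in the theory of Newton--Okounkov bodies \cite{KK}.

\begin{lem}\label{lem:root}
Let $J$ be generated by forms of degree at most $Kj$, and suppose that $V(J)$ has $N$ isolated points. Then $\fa=\{u\in P_j\colon u^K\in\overline J\}$ is a linear subspace, $\fa^{K(r+1)}\subset J$, and
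\[\codim\fa\le N+\frac{H_J(Kj)+H_J(Kj+K)}K.\]
If $J$ is defined over $\F_q$, then so is $\fa$.
\end{lem}
\begin{proof}
The space $\fa$ is cut out by the linear conditions $K\ord u(\gamma)\ge\ord J(\gamma)$. It is Galois-stable if $J$ is, and $\fa^K\subset\overline J$. By \eqref{eq:BS}, only the codimension remains to be bounded. Let $\fr$ be the radical of $J$, so that $\fa\subset\fr_j$.

We first bound $\dim\fr_j/\fa$. By the assumption on the generators of $J$, only arcs with $\gamma(0)\ne0$ need be considered. Arcs with $\ord J(\gamma)\in\{0,\infty\}$ impose no condition on $\fr_j$. Among the remaining arcs, choose finitely many $\gamma_1,\gamma_2,\dots$ that cut out $\fa$ in $\fr_j$. Put $v_a(u)=\ord u(\gamma_a)/\ord J(\gamma_a)$, and define the \emph{value} of a form $u$ to be the lexicographically smallest of the pairs $(v_a(u),a)$.

The filtration by values has successive quotients of dimension at most one. So the elements of $\fr_j\setminus\fa$ take exactly $\dim\fr_j/\fa$ values $(x,a)$, and all of these have $0<x<1/K$. Also, the product of forms with values $(x,a)$ and $(x',a)$ has value $(x+x',a)$.

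For each index $a$ that occurs, choose $u_a\in\fr_j\setminus\fa$ of value $(x_a,a)$ with $x_a$ maximal. Choose a linear form $\ell$ that vanishes at none of the $\gamma_a(0)$. If $u\in\fr_j\setminus\fa$ has value $(x,a)$, then the forms
\[u\,u_a^i\,\ell^{(K-1-i)j}\in P_{Kj},\qquad0\le i<K,\]
have values $(x+ix_a,a)$. Since $0<x\le x_a$, this produces $K\dim\fr_j/\fa$ distinct values, each with first entry less than $1$. Forms with such values are linearly independent modulo $J$. Hence $K\dim\fr_j/\fa\le H_J(Kj)$.

Next, let $Z_1,Z_2,\dots$ be the reduced irreducible components of $V(J)$ of positive dimension. Let $U_a$ be the image, in the coordinate ring of $Z_a$, of the forms of degree $j$ that vanish on $Z_1,\dots,Z_{a-1}$. Then $\codim\fr_j\le N+\sum_a\dim U_a$. Non-zero subspaces of a domain over $k$ satisfy Hopf's inequality $\dim UU'\ge\dim U+\dim U'-1$. Since $P_K$ restricts to a space of dimension at least $K+1$ on $Z_a$, it follows that $\dim U_a^KP_K\ge K\dim U_a$. The space $U_a^KP_K$ lies in the analogue of $U_a$ in degree $Kj+K$. Summing over $a$ gives $K\sum_a\dim U_a\le H_J(Kj+K)$.
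\end{proof}

Finally, a subspace of small codimension can be replaced by boundedly many of its rational elements. The first half of the proof adapts the idea behind Sakata's decoding algorithm \cite{Sakata}.

\begin{lem}\label{lem:random}
Put $s=(r+1)^{r+1}+1$ and $\Lambda=2^{(r+1)^2}$, and suppose that $q\ge2\Lambda$. Let $\fa\subset P_j$ be an $\F_q$-subspace of codimension at most $m$. For at least half of the tuples $\vec u\in\fa^s$, the space $U(\vec u)=\sum_au_aP_{rj}$ has codimension at most $sm+1$ in $P_{(r+1)j}$.
\end{lem}
\begin{proof}
For a functional $\gamma$ on $P_{(r+1)j}$, let $\nu(\gamma)$ be the rank of the pairing $(u,g)\mapsto\gamma(ug)$ on $P_j\times P_{rj}$. We claim that at most $(\Lambda q^{s-1})^\nu$ functionals have $\nu(\gamma)\le\nu$.

Set one of the coordinates equal to $1$, and use a monomial order that refines the degree. Call a polynomial $u$ of degree at most $j$ a \emph{relation} if $\gamma(ug)=0$ whenever $\deg(ug)\le rj$. Let $\Delta$ be the set of exponents of degree at most $j$ that are not the leading exponent of a relation. Then $\Delta$ is closed downwards. No non-zero combination of its monomials lies in the kernel of the pairing, so $\#\Delta\le\nu$. A non-empty downward closed set can be recovered from the origin by recording which of the $r$ upper neighbors of each element belong to it. So there are at most $2^{(r+1)\nu}$ possibilities for $\Delta$.

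Suppose that $\gamma$ and $\gamma'$ have the same $\Delta$, and that they agree on the $t^w$ with $|w|\le rj$ and $\lfloor w/(r+1)\rfloor\in\Delta$. Then they agree on every $t^w$ with $|w|\le rj$. Otherwise, take the least $w$ at which they differ, and choose relations $u$ for $\gamma$ and $u'$ for $\gamma'$ with leading exponent $z=\lfloor w/(r+1)\rfloor$. Both functionals vanish on $uu't^{w-2z}$, whose leading monomial is $t^w$, which is a contradiction. Thus $\gamma$ has at most $2^{(r+1)\nu}q^{(r+1)^r\nu}$ possible restrictions to degree at most $rj$. Every monomial of $P_{(r+1)j}$ has degree at most $rj$ in one of the $r+1$ charts, and the claim follows.

For a random $\vec u\in\fa^s$, a given $\gamma$ vanishes on $U(\vec u)$ with probability at most $q^{-s\max(\nu(\gamma)-m,0)}$. The expected value of $q^{\codim U(\vec u)}$ is therefore at most
\[\sum_{\nu\ge0}(\Lambda q^{s-1})^\nu q^{-s\max(\nu-m,0)}\le3(\Lambda q^{s-1})^m\le3q^{sm}.\]
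Since $q\ge6$, Markov's inequality finishes the proof.
\end{proof}

\section{Bounding the loci of small rank}\label{sec:dim}
The first two lemmas of this section hold over any algebraically closed field of characteristic zero or greater than $d$.

Suppose that a system $\Phi$ has $V=\bigoplus_iV_i$ and $E=\bigoplus_mE_m$, and that its polarization maps $V_{i_1}\times\dots\times V_{i_d}$ into $E_{\le i_1+\dots+i_d}$. Keeping only the components in $E_{i_1+\dots+i_d}$ gives, for each interval $[a,b]$, a system
\[\Phi_{[a,b]}\colon\bigoplus_{a\le i\le b}V_i\to\bigoplus_{da\le m\le db}E_m.\]
For an irreducible variety $T\subset E^\vee$, let $T_{\le m}$ be the closure of its image in $E_{\le m}^\vee$. Put $w_m=\dim T_{\le m}-\dim T_{\le m-1}$, so that $\sum_mw_m=\dim T$.

\begin{lem}\label{lem:cut}
If $T\subset T_h(\Phi)$ and the intervals $[a_\nu,b_\nu]$ are disjoint, then there are integers $h_\nu\ge0$ with $\sum_\nu h_\nu\le h$ and
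\[\sum_{da_\nu\le m\le db_\nu}w_m\le\dim T_{h_\nu}(\Phi_{[a_\nu,b_\nu]}).\]
\end{lem}
\begin{proof}
The restriction of $\alpha\circ\Phi$ to $V_{\le b}$ depends only on the restriction of $\alpha$ to $E_{\le db}$. Let $\sigma_b$ be its rank for general $\alpha\in T$. The $\sigma_b$ are non-decreasing and at most $h$. So it suffices to treat one interval $[a,b]$, with $h_\nu=\sigma_b-\sigma_{a-1}$.

Let $\beta\in T_{\le da-1}$ be general, and let $Z$ be a component of the fiber of $T_{\le db}$ over $\beta$. Its dimension is $w=\sum_{da\le m\le db}w_m$. Write its points as $\alpha=(\alpha_m)_{da\le m\le db}$. Scale $V_i$ by $\varepsilon^{\lambda(i)}$ and substitute $\gamma_m=\varepsilon^{\mu(m)}\alpha_m$, where
\[\lambda(i)=\max(d(i-a)+1,0),\qquad\mu(m)=d(m-da+1).\]
A term that pairs $\gamma_m$ with $V_{i_1}\times\dots\times V_{i_d}$ now carries $\varepsilon$ to the power $\sum_j\lambda(i_j)-\mu(m)$. Since $m\le\sum_ji_j$, this exponent is non-negative. It is zero exactly when $m=\sum_ji_j$ and every $i_j\ge a$. A term involving $\beta$ has exponent $\sum_j\lambda(i_j)$, which is zero exactly when every $i_j<a$. We obtain a family of forms on $V_{\le b}$, polynomial in $(\varepsilon,\gamma)$. Its member at $(0,\gamma)$ is the sum, in disjoint variables, of $\beta\circ\Phi|_{V_{\le a-1}}$ and $\gamma\circ\Phi_{[a,b]}$.

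The closure of the set of $(\varepsilon,\gamma)$ arising from $\varepsilon\ne0$ and $\alpha\in Z$ is irreducible of dimension $w+1$, and it contains the origin. Its fiber at $\varepsilon=0$ therefore has dimension $w$. The rank is at most $\sigma_b$ on the whole closure, so this fiber lies in $T_{\sigma_b-\sigma_{a-1}}(\Phi_{[a,b]})$.
\end{proof}

Let $\Phi[l]\colon V[\tau]_{\le l}\to E[\tau]_{\le dl}$ be the system obtained by applying $\Phi$ to polynomials of degree at most $l$ in a new variable $\tau$.

\begin{lem}\label{lem:onevar}
Let $\Phi$ be a system and let $L\ge1$.
\begin{enumerate}
\item For every $e$, we have $\kappa(\Phi[e])\le(1+1/L)\max_{l\le L}\kappa(\Phi[l])$.
\item We have $\kappa(\Phi[1])\le(d+1)\kappa(\Phi)$.
\item If the characteristic is zero, or is sufficiently large in terms of $d$, $l$, $\dim V$, and $\dim E$, then $\kappa(\Phi[l])\le d\,\kappa(\Phi)$.
\end{enumerate}
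\end{lem}
\begin{proof}
For (i), grade by powers of $\tau$, so that $\Phi[e]_{[a,b]}\cong\Phi[b-a]$. Let $T$ be a component of $T_h(\Phi[e])$. Apply Lemma \ref{lem:cut} to the intervals $[a,a+L]\cap[0,e]$, with $a$ running over one residue class modulo $L+1$. The term $w_m$ is counted unless $\lfloor m/d\rfloor$ and $\lceil m/d\rceil$ lie in different intervals, which happens for at most one class. Averaging over the classes gives (i).

For (ii), let $\alpha\in T_h(\Phi[1])$ and let $z$ be a scalar. Restricting to $(1+z\tau)V$ shows that $y\mapsto\alpha((1+z\tau)^dy)$ belongs to $T_h(\Phi)$. The coefficients $\binom di$ are non-zero, so $d+1$ values of $z$ embed $T_h(\Phi[1])$ in $T_h(\Phi)^{d+1}$.

For (iii), suppose first that the characteristic is zero, and let $T$ be a component of $T_h(\Phi[l])$. Lemma \ref{lem:cut}, applied to the intervals $[i,i]$, gives $\sum_iw_{di}\le\kappa(\Phi)h$. So it is enough to show that $w_m\ge w_{m+1}$. We use the classical argument for osculating flags.

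The system $\Phi[l]$ is equivariant for the action of $\mathrm{SL}_2$ on binary forms. This group is connected, so it preserves $T$. Let $\alpha_{m,j}=\alpha(\tau^my_j)$ be the coordinates attached to a basis $(y_j)$ of $E$. The Lie algebra supplies a derivation of the function field of $T$ that sends $\alpha_{m,j}$ to $(dl-m)\alpha_{m+1,j}$. Let $\Omega_m$ be the span, over that field, of the differentials of the $\alpha_{m',j}$ with $m'\le m$. Then $\dim\Omega_m/\Omega_{m-1}=w_m$. For $m<dl$, the Lie derivative induces a linear surjection $\Omega_m/\Omega_{m-1}\to\Omega_{m+1}/\Omega_m$, as required.

With $d$, $l$, $\dim V$, and $\dim E$ fixed, the two sides of (iii) are constructible functions of the coefficients of $\Phi$. The statement is thus a first-order sentence about algebraically closed fields, and the Lefschetz principle extends it to all large characteristics.
\end{proof}

Fix $L$, and define
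\[\kappa_r(\Phi)=(1+1/L)^r\max_{l_1,\dots,l_r\le L}\kappa(\Phi[l_1]\cdots[l_r]).\]
The operations $[l]$ commute, so part (i) gives
\begin{equation}\label{eq:box}
\kappa(\Phi[e_1]\cdots[e_r])\le\kappa_r(\Phi)\quad\text{for all }e_1,\dots,e_r.
\end{equation}

We now return to $k$. In order to induct on $r$, we let the variables have different degrees. A \emph{family} $\Phi$ on $\P^r$ is a map $\cV\to\cE$ of graded free $P$-modules of finite rank, given by forms of degree $d$ with coefficients in $P$, that sends $\cV_e$ to $\cE_{de}$ for every $e$. It defines systems $\Phi^{(e)}\colon\cV_e\to\cE_{de}$, and a system $\Phi_b$ at each point $b\in\P^r(k)$. For $F$, we have $\cV=P^n$ and $\cE=P(c)^R$.

For $\alpha\in\cE_{de}^\vee$, let $\Ann(\alpha)$ be the ideal spanned by the forms $u$ with $\alpha(u\,\cE_{de-\deg u})=0$. For the rest of the paper, put
\[M=\left\lfloor\frac e{4(r+1)^3}\right\rfloor.\]

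\begin{lem}\label{lem:support}
Suppose that $\dim T_h(\Phi^{(e)})\le\kappa h+C$ for all $h$ and all large $e$. Then the following holds for all large $e$, all $h$, and all $\alpha\in T_h(\Phi^{(e)})$. The codimension of $\Ann(\alpha)_M$ in $P_M$ is at most $H=(r+1)(\kappa h+C)$. If $H\le M$, then $\alpha$ factors through a finite subscheme of length at most $H$, which is defined over $\F_q$ if $\alpha$ is.
\end{lem}
\begin{proof}
For $u\in P_M$, the functional $\alpha(u^d\,\cdot)$ lies in $T_h(\Phi^{(e-M)})$, since its form is the restriction of $\alpha\circ\Phi$ to $u\cV_{e-M}$. The differential of $u\mapsto\alpha(u^d\,\cdot)$ thus has rank at most $\kappa h+C$ everywhere. Intersect its kernels at the points $u=t_0^M,\dots,t_r^M$. This gives a subspace of codimension at most $H$, whose elements $z$ satisfy $zt_a^{(d-1)M}\in\Ann(\alpha)$ for every $a$. The multiples of the $t_a^{(d-1)M}$ span $\cE_{de-M}$, so $z\in\Ann(\alpha)$.

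Let $J$ be generated by $\Ann(\alpha)_M$, and suppose that $H\le M$. Since $H_J(M)\le M$, Macaulay's bound shows that $H_J$ is non-increasing from degree $M$ on. Hence $H_J(i)=H_J(i+1)$ for some $i\in[M,2M]$, and by Gotzmann's persistence theorem $H_J$ is constant from there on \cite[\S\S4.2--4.3]{BH}. So $J$ defines a finite scheme of length at most $H$. Comparing Hilbert functions, $J$ agrees with the saturated ideal of this scheme in degrees at least $2M$. Thus $\alpha$ factors through it.
\end{proof}

A \emph{local functional} of order at most $K$ at $b$ is a functional on $\cE\otimes\O_b/\fm_b^K$, where we dehomogenize as in the introduction. Its rank is that of the induced form on $\cV\otimes\O_b/\fm_b^K$.

\begin{lem}\label{lem:local}
Suppose that $\kappa_r(\Phi_b)\le\kappa_*$ for all $b$ outside a finite set $B$. Let $X_{K,h}$ be the constructible set of pairs $(b,\beta)$, where $b\notin B$ and $\beta$ is a non-zero local functional at $b$ of order at most $K$ and rank at most $h$. Then $\dim X_{K,h}\le\kappa_*h$, and $X_{K,0}$ is empty.
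\end{lem}
\begin{proof}
Take affine coordinates $\tau_1,\dots,\tau_r$ centered at $b\notin B$. Let $Y_\varepsilon$ be the cone of local functionals of order at most $K$ that have rank at most $h$ for $\Phi(\varepsilon\tau,\vec x)$. These cones form a closed family, and $Y_\varepsilon\cong Y_1$ for $\varepsilon\ne0$. So $\dim Y_0\ge\dim Y_1$.

At $\varepsilon=0$ the coefficients are constant, so we may translate an element of $Y_0$ to any point of $\A^r$ without changing its rank. Polynomials of degree at most $2K$ in each variable surject onto the jets of order less than $K$ at any two points. We therefore have an injection
\[\A^r\times(Y_0\setminus\{0\})\to T_h(\Phi_b[2K]\cdots[2K]).\]
If $Y_1\ne\{0\}$, then \eqref{eq:box} gives $r+\dim Y_1\le\kappa_*h$. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:dim}
Let $\Phi$ be a family on $\P^r$ with $\kappa_r(\Phi_b)\le\kappa_*$ for all $b$ outside a finite set $B$, and let $\kappa>\kappa_*$. There is a constant $C\ge0$ such that
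\[\dim T_h(\Phi^{(e)})\le\kappa h+C\]
for all $h$ and all large $e$. If $B$ is empty, we may take $C=0$.
\end{prop}
\begin{proof}
We induct on $r$. When $r=0$, the system $\Phi^{(e)}$ is the unique fiber for large $e$, and there is nothing to prove. Let $r\ge1$, and choose $\kappa'\in(\kappa_*,\kappa)$.

\medskip\noindent\emph{1. Passing to a hyperplane.}
Choose coordinates so that the hyperplane $t_0=0$ avoids $B$, and let $\Phi'\colon\cV'\to\cE'$ be the restriction of $\Phi$ to it. For $l\le L$, define a family
\[\Psi_l\colon\bigoplus_{i=0}^l\cV'(i)\to\bigoplus_{m=0}^{dl}\cE'(m)\]
on the hyperplane, by sending $(g_i)$ to the coefficients of $\Phi'(\sum_ig_i\tau^i)$. Its fiber at $b$ is $\Phi_b[l]$, and $\kappa_{r-1}(\Phi_b[l])\le\kappa_*/(1+1/L)$ at every point. By induction, there is $e_0$ such that
\[\kappa(\Psi_l^{(a)})\le\frac{\kappa'}{1+1/L}\quad\text{for all }a\ge e_0\text{ and }l\le L.\]

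\medskip\noindent\emph{2. The bound with a constant.}
The decompositions $\cV_e=\bigoplus_{i\le e}t_0^{e-i}\cV_i'$ and $\cE_{de}=\bigoplus_{m\le de}t_0^{de-m}\cE_m'$ are of the kind required in Lemma \ref{lem:cut}. The system attached to $[a,b]$ is $\Psi_{b-a}^{(a)}$. Let $T$ be a component of $T_h(\Phi^{(e)})$. Use the intervals $[a,a+L]\cap[e_0,e]$, and average as in Lemma \ref{lem:onevar}(i). This gives $\sum_{m\ge de_0}w_m\le\kappa'h$. Hence $\dim T\le\kappa'h+C$, where $C=\sum_{m<de_0}\dim\cE_m'$.

\medskip\noindent\emph{3. Removing the constant.}
Suppose that $B$ is empty. If $h\ge C/(\kappa-\kappa')$, the last bound is at most $\kappa h$. For the remaining $h$, Lemma \ref{lem:support} shows that each $\alpha\in T_h(\Phi^{(e)})$ factors through a scheme of length at most some $K$ independent of $e$. For large $e$, the space $\cV_e$ surjects onto the sections over this scheme. So $\alpha$ is a sum of at most $K$ non-zero local functionals, whose ranks $h_\nu$ add up to $\rk\alpha$. Thus $T_h(\Phi^{(e)})$ is covered by the images of finitely many products $\prod_\nu X_{K,h_\nu}$ with $\sum_\nu h_\nu\le h$. By Lemma \ref{lem:local}, its dimension is at most $\kappa_*h$.
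\end{proof}

\section{Counting functionals of small rank}\label{sec:count}
From now on, $F$ satisfies one of the two hypotheses of Theorem \ref{thm:main}, and we write $T_h=T_h(F^{(e)})$. Let $B$ be the finite set of points at which some non-trivial combination of the $F_i$ has rank less than $\rho=\rho(F)$. For $b\notin B$, the definition of $\kappa$ gives $\kappa(F_b)\le R/\rho$.

In case (i), choose $L$ with $(1+1/L)^r<1+1/(2Rd^r)$. If $p$ is large in terms of $n,R,d,r$, then Lemma \ref{lem:onevar}(iii) gives
\[\kappa_r(F_b)\le(1+1/L)^r\frac{Rd^r}{2Rd^r+1}<\frac12.\]
In case (ii), take $L=1$. Lemma \ref{lem:onevar}(ii) gives $\kappa_r(F_b)\le R(2d+2)^r/\rho<1/2$. In either case, Proposition \ref{prop:dim} provides $\kappa<1/2$, depending only on $R,d,r$, and $C=C(F)$ such that
\begin{equation}\label{eq:dim}
\dim T_h\le\kappa h+C\quad\text{for all }h\text{ and all large }e.
\end{equation}

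\begin{lem}\label{lem:bezout}
Let $U\subset P_e$ have codimension $H$. At most $d^{nH}q^{\kappa h+C}$ functionals $\alpha\in T_h(\F_q)$ satisfy $U\subset\Ann(\alpha)$.
\end{lem}
\begin{proof}
The condition $U\subset\Ann(\alpha)$ defines a linear space $\mathcal L$. For $\alpha\in\mathcal L$, the form $\alpha\circ F$ descends to a form $Q_\alpha$ on $(P_e/U)^n=\A^N$, where $N=nH$. We may assume that $h\le N$. The set
\[W=\{(\alpha,x)\in\mathcal L\times\A^N\colon x\in\Sing Q_\alpha\}\]
is cut out by $N$ equations of degree $d$.

Let $\Pi\subset\A^N$ be a general affine subspace of dimension $h$, and let $Y$ be the closure of the projection of $W\cap(\mathcal L\times\Pi)$ to $\mathcal L$. For each of the finitely many $\alpha$ being counted, $\Pi$ meets $\Sing Q_\alpha$, so $\alpha\in Y$. For $h'>h$, the part of $W$ on which $\rk\alpha=h'$ has dimension at most
\[\kappa h'+C+N-h'\le\kappa h+C+N-h.\]
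It therefore meets $\mathcal L\times\Pi$ in dimension at most $\kappa h+C$. The rest of $W$ projects into $T_h$, so $\dim Y\le\kappa h+C$.

By B\'ezout's inequality, the degrees of the components of $Y$ sum to at most $d^N$. An affine variety over $k$ of degree $a$ and dimension $m$ has at most $aq^m$ points with coordinates in $\F_q$ \cite{LR}. The lemma follows.
\end{proof}

\begin{prop}\label{prop:count}
Let $\varepsilon>0$ and $q\ge2\Lambda$. There is $A=A(n,d,r,\varepsilon)$ such that
\[\#T_h(\F_q)\ll_{F,q,\varepsilon}A^hq^{(\kappa+\varepsilon)h}\]
for all $h$ and all large $e$.
\end{prop}
\begin{proof}
Let $\alpha\in T_h(\F_q)$, and let $J$ be the ideal generated by $\Ann(\alpha)_M$. Lemma \ref{lem:support} and Lemma \ref{lem:power} (with exponent $1$) give a constant $c_1=c_1(r)$ such that
\begin{equation}\label{eq:hilb}
H_J(i)\le c_1(h+C)\quad\text{for }2M\le i\le e.
\end{equation}
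Fix an integer $K\ge3sc_1/\varepsilon$, with $s$ as in Lemma \ref{lem:random}, and put $M'=(2r+1)M$.

\medskip\noindent\emph{1. Splitting off the short isolated points.}
Let $\Gamma$ consist of the isolated points of the scheme $V(J)$ that have length at most $K$. Let $J'$ be generated by the $u\in P_{M'}$ with $uI_\Gamma\subset J$. Both $\Gamma$ and $J'$ are defined over $\F_q$. The ideal $J'$ contains $J_{M'}$, as well as the form $\theta$ of Lemma \ref{lem:isolated}. So $V(J')=V(J)\setminus\Gamma$ as sets. That lemma also gives
\begin{equation}\label{eq:comax}
P_i=\theta P_{i-M'}+(I_\Gamma)_i\quad\text{for }i\ge e.
\end{equation}
Since $\theta I_\Gamma\subset\Ann(\alpha)$ and $\theta$ is invertible on $\Gamma$, there is a functional $\beta$ on $\O_\Gamma^R$ that agrees with $\alpha$ on the multiples of $\theta$. Then $\alpha'=\alpha-\beta$ is annihilated by $\theta$ and by $J$. Multiplying \eqref{eq:comax} for $i=D-M'$ by $J'_{M'}$ gives $J'_D\subset\theta P+J$. Hence $J'\subset\Ann(\alpha')$.

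The space $J'_D$ surjects onto $\O_\Gamma$, and $\beta$ agrees with $\alpha$ on $(J'_D)^R$. So $\beta$ and $\alpha'$ are defined over $\F_q$. By \eqref{eq:comax}, the map $P_e\to\O_\Gamma\oplus P_e/J'_e$ is surjective. The forms attached to $\beta$ and $\alpha'$ factor through the two summands, so
\begin{equation}\label{eq:add}
\rk\alpha=\rk\beta+\rk\alpha'.
\end{equation}

\medskip\noindent\emph{2. Counting the possible $\beta$.}
Write $\beta=\sum_v\beta_v$, where $v$ runs over closed points. There are boundedly many choices for the terms supported in $B$. Any other non-zero term, at a point of degree $i$, is determined by a point of $X_{K,h'}(\F_{q^i})$, where $\rk\beta_v=ih'$. There are only finitely many distinct sets $X_{K,h'}$. So Lemma \ref{lem:local} gives $h'\ge1$ and $\#X_{K,h'}(\F_{q^i})\ll q^{\kappa ih'}$, uniformly in $i$ and $h'$. With $z=q^{-\kappa}/2$, we obtain
\[\sum_\beta z^{\rk\beta}\ll\exp\Bigg(\sum_{i,h'\ge1}\#X_{K,h'}(\F_{q^i})z^{ih'}\Bigg)\ll1.\]
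Hence there are $O(2^{h_1}q^{\kappa h_1})$ choices of $\beta$ of rank $h_1$.

\medskip\noindent\emph{3. Taking a root of $J'$.}
The isolated points of $V(J')$ are isolated points of $V(J)$ of length greater than $K$. By Lemma \ref{lem:isolated}, their total length in $V(J)$ is at most $H_J(M')$. So there are at most $c_1(h+C)/K$ of them. Apply Lemma \ref{lem:root} to $J'$ with $j=\lceil M'/K\rceil$, and use \eqref{eq:hilb}. We obtain an $\F_q$-subspace $\fa\subset P_j$ with
\[\fa^{K(r+1)}\subset\Ann(\alpha'),\qquad\codim\fa\le m\coloneqq\left\lfloor\frac{3c_1(h+C)}K\right\rfloor.\]
Our choice of $K$ ensures that $sm\le\varepsilon(h+C)$.

\medskip\noindent\emph{4. Counting the possible $\alpha'$.}
Let $\mathcal S$ be the set of $\alpha'$ of a given rank $h_2$ that arise in this way, and choose one $\fa$ for each. Say that a rational tuple $\vec u\in P_j^s$ \emph{covers} $\alpha'$ if $\vec u\in\fa^s$ and $\codim U(\vec u)\le sm+1$. By Lemma \ref{lem:random}, each $\alpha'$ is covered by a proportion at least $q^{-sm}/2$ of all tuples. So a single tuple $\vec u$ covers at least $q^{-sm}\#\mathcal S/2$ elements of $\mathcal S$.

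All of these are annihilated by the $K(r+1)$th powers of the elements of $U(\vec u)$. For large $e$ we have $2K(r+1)^2j\le e$, and $e/j$ is bounded in terms of $r$ and $K$. By Lemma \ref{lem:power}, these powers generate a subspace of $P_e$ of codimension at most $c_2(sm+1)$, where $c_2=c_2(r,K)$. Lemma \ref{lem:bezout} now gives
\[\#\mathcal S\le2q^{sm}d^{nc_2(sm+1)}q^{\kappa h_2+C}\ll(d^{nc_2}q)^{\varepsilon h}q^{\kappa h_2}.\]
By \eqref{eq:add}, it remains to multiply this by the bound from Step 2 and to sum over $h_1+h_2\le h$. This proves the proposition with $A=4d^{nc_2\varepsilon}$.
\end{proof}

Take $\varepsilon=(1/2-\kappa)/2$. Choose $q_0\ge\max(2\Lambda,4(d-1)^2)$ with $q_0^{\varepsilon/2}\ge A(d-1)$, and enlarge $p_0$ so that $p_0\ge q_0$. Then Theorem \ref{thm:katz} and Proposition \ref{prop:count} give
\begin{equation}\label{eq:layer}
\sum_{\rk\alpha=h}|S(\alpha)|\ll_{F,q}q^{-\varepsilon h/2}\quad\text{for all }h\text{ and all large }e.
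\end{equation}

\section{Identifying the singular series}
Let $\mathcal D$ be the set of $\F_q$-linear functionals on $\prod_v\O_v^R$ that factor through $\O_Z^R$ for some finite subscheme $Z$. For $\beta\in\mathcal D$, let $\rk\beta$ be the rank of the form $\beta\circ F$ on $\O_Z^n$, and put
\[S(\beta)=|\O_Z|^{-n}\sum_{\vec x\in\O_Z^n}\psi(\beta(F(\vec x))).\]
Neither depends on the choice of $Z$. Let $\beta^{(e)}$ be the induced functional on $P_D^R$. If $Z$ has length at most $e+1$, then $P_e\to\O_Z$ is surjective, so $\beta^{(e)}$ has the same rank and the same normalized sum as $\beta$.

\begin{lem}\label{lem:major}
For large $e$ and $h\le\delta e$, the map $\beta\mapsto\beta^{(e)}$ is a bijection from $\{\beta\in\mathcal D\colon\rk\beta\le h\}$ to $T_h(\F_q)$. It preserves ranks and normalized sums.
\end{lem}
\begin{proof}
Put $H=(r+1)(\kappa h+C)$, so that $H\le M$ for large $e$. Let $\beta\in\mathcal D$ have rank at most $h$. Apply Lemma \ref{lem:support} to $\beta^{(e')}$, where $e'$ is large in terms of $\beta$ and $h$. It gives $\beta^{(e')}=\beta_1^{(e')}$ for some $\beta_1$ that factors through a scheme of length at most $H$. Since $P_{de'+c}$ surjects onto the functions on the union of the two schemes, $\beta=\beta_1$.

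Thus every $\beta$ under consideration factors through a scheme of length at most $M$. It follows that the map preserves ranks and sums. It is injective because $2M\le D$, and it is surjective by Lemma \ref{lem:support}.
\end{proof}

Taking $e$ large in terms of $h$, we see that \eqref{eq:layer} also holds for the sum over the $\beta\in\mathcal D$ of rank $h$. The series
\[\mathfrak S(F,f)=\sum_{\beta\in\mathcal D}\psi(-\beta(f))S(\beta)\]
therefore converges absolutely. Its terms are multiplicative in the components $\beta_v$, so it factors as an absolutely convergent product over closed points. For the ring $\O_v/\fm_v^m$, orthogonality gives
\[\sum_{\beta\in((\O_v/\fm_v^m)^R)^\vee}\psi(-\beta(f))S(\beta)=|\O_v/\fm_v^m|^{R-n}\,\#\{\vec x\in(\O_v/\fm_v^m)^n\colon F(\vec x)=f\}.\]
Letting $m\to\infty$ shows that $\ell_v(F,f)$ exists and equals the factor at $v$. Hence
\begin{equation}\label{eq:euler}
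\mathfrak S(F,f)=\prod_{v\in|\P^r|}\ell_v(F,f).
\end{equation}

\section{Assembling the estimates}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:major}, the major arcs in \eqref{eq:orth} contribute exactly the terms of $\mathfrak S(F,f)$ with $\rk\beta\le\delta e$. Applying \eqref{eq:layer} to the minor arcs and to the tail of the series, we find
\begin{align*}
\left|q^{R\dim P_D-n\dim P_e}N_e(F,f)-\mathfrak S(F,f)\right|
&\le\sum_{\rk\alpha>\delta e}|S(\alpha)|+\sum_{\rk\beta>\delta e}|S(\beta)|\\
&\ll_{F,q}\sum_{h>\delta e}q^{-\varepsilon h/2}\ll_{F,q}q^{-\varepsilon\delta e/2}.
\end{align*}
This bound does not depend on $f$. Together with \eqref{eq:euler}, it proves \eqref{eq:main} with $\eta=\varepsilon\delta/2$.
\end{proof}

\end{document}
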